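\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Scattering for NLS on $\R^d\times\T$]
{A short proof of scattering for NLS on $\R^d\times\T$ in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tzvetkov and Visciglia on large data
$H^1$ scattering for the defocusing NLS on $\R^d\times\T$, for all $d\geq1$
and $4/d<\alpha<4/(d-1)$. It uses one classical Strichartz pair, a Morawetz
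identity in one space variable, and no fractional derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Tzvetkov and Visciglia obtained small data scattering for nonlinear
Schr\"odinger equations on product spaces in \cite{TV1}, using only the
dispersion in the Euclidean directions. In \cite{TV2} they treated data of
any size for the problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu-\Delta u+|u|^\alpha u=0,
\qquad (t,x,y)\in\R\times\R^d\times\T,\\
u(0)=f\in H^1,
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$. The purpose of this paper is to prove their theorem by
a more elementary argument. Throughout, $\Delta$, $\nabla$ and the spaces
$L^p$, $H^k$ without a subscript refer to all the variables $(x,y)$. When
$d=1$, fractions with denominator $d-1$ are equal to $+\infty$.

We begin with the Cauchy problem, which we include so that no result of
\cite{TV2} has to be assumed.

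\begin{thm}\label{cauchy}
Let $d\geq1$, $0<\alpha<4/(d-1)$ and $f\in H^1$. Then \eqref{NLS} has exactly
one solution $u\in\CC(\R;H^1)$, and
\begin{equation}\label{defA}
\sup_{t\in\R}\|u(t)\|_{H^1}\leq
A:=\Big(\|f\|_{H^1}^2+\frac2{\alpha+2}\|f\|_{L^{\alpha+2}}^{\alpha+2}\Big)^{1/2}.
\end{equation}
\end{thm}

The main theorem of \cite{TV2} reads as follows.

\begin{thm}\label{main}
Let $d\geq1$, $4/d<\alpha<4/(d-1)$ and $f\in H^1$. Then the solution
$u\in\CC(\R;H^1)$ of \eqref{NLS} scatters: for some $f_\pm\in H^1$,
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it\Delta}f_\pm\|_{H^1}=0.
\]
\end{thm}

\begin{remark}
The proof in \cite{TV2} takes place in $L^q_tL^r_xH^{1/2+}_y$, with a pair
$(q,r)$ which is not $L^2$-admissible. It needs the extended inhomogeneous
Strichartz estimates of \cite{F}, \cite{Vi}, the solution of a system of
constraints on four exponents, and a fractional estimate for the nonlinearity.
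Decay is obtained by contradiction, from an interaction Morawetz estimate on
$\R^d\times\R^d$ and a localized Gagliardo--Nirenberg inequality. The
fractional norm and the $H^1$ Strichartz norms are then bounded one after the
other.

Here the extended estimates, the fractional spaces and the decay statement are
not needed, and a single continuity argument suffices. Apart from elementary
analysis, we quote only the non-endpoint Strichartz, Sobolev and
Gagliardo--Nirenberg inequalities in Euclidean space. We also get a global
space-time bound which is polynomial in $A$, see \eqref{poly}.
\end{remark}

\begin{remark}
The closest earlier argument we know is that of Antonelli, Carles and Drumond
Silva \cite{ACD}, for harmonic confinement in $y$ and $d\leq3$. They use
admissible pairs and put the factor $|u|^\alpha$ in $L^\infty_y$, as we do,
with exponents chosen dimension by dimension. Carles and Gallo \cite{CG} reach
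all dimensions for confining potentials by means of the Morawetz term used in
\cite{TV2}. Luo \cite{L} treats the focusing equation on $\R^d\times\T$,
$d\geq5$, with the extended Strichartz estimates and the fractional spaces of
\cite{TV2}.
\end{remark}

Our starting point is that dispersion has to be detected in one direction
only. We write
\[
s=x_1\in\R,\qquad z=(x_2,\dots,x_d,y)\in\R^{d-1}\times\T,\qquad
\mu(v)=\|v\|_{L^\infty_sL^2_z}.
\]
Together with \eqref{defA}, the following bound is all the global information
we use.

\begin{prop}\label{morawetz}
The solution given by Theorem \ref{cauchy} satisfies
\[
\int_\R\mu(u(t))^6\,dt\leq2A^6.
\]
\end{prop}

Neither this statement nor its proof depends on $d$. By Lemma \ref{trace}
below, a positive power of $\mu$ controls $L^a_xL^\infty_y$ on bounded subsets
of $H^1$ whenever $2<a<2d/(d-1)$. The assumption $4/d<\alpha<4/(d-1)$ says
exactly that the scaling exponent $\alpha d/2$ lies in this interval. This is
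why H\"older's inequality is enough to conclude.

\begin{remark}
Interaction Morawetz estimates go back to \cite{CKSTT}. The version in one
direction, for the mass carried by hyperplanes, is due to Planchon and Vega
\cite{PV} in $\R^n$. Proposition \ref{morawetz} carries it over to
$\R^d\times\T$, and we derive it from local conservation laws as in
\cite{CGT}, \cite{GV}, \cite{PV}. For $d=1$ it is a consequence of the
estimate for the marginal density in \cite{ACD}, \cite{TV2}. Inserting a small
power of a Morawetz norm in a Strichartz estimate is also a familiar device in
$\R^n$, see \cite{TVZ}, \cite{GV}, \cite{PV}. Our contribution is the link
between these ideas provided by Lemma \ref{trace} and
Proposition \ref{nonlin}, which works in every dimension.
\end{remark}

\section{Two functional inequalities}

We put $F(v)=|v|^\alpha v$. For $1<p<\infty$, let $W_p$ be the space with norm
\[
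\|v\|_{W_p}=\big\|(|v|^2+|\nabla v|^2)^{1/2}\big\|_{L^p_xL^2_y},
\]
so that $W_2=H^1$. We abbreviate $L^q(I;X)$ to $L^q_IX$. Constants depend only
on $d$, $\alpha$ and the Lebesgue exponents involved. A pair $(q,r)$ is called
\emph{admissible} if
\[
2<q,r<\infty,\qquad \frac2q+\frac dr=\frac d2 .
\]
Every finite $q>\max\{2,4/d\}$ belongs to such a pair. Since $d/2-d/r<1$, the
Sobolev inequality in $x$ and Minkowski's inequality give
\begin{equation}\label{embed}
H^1\subset L^2_yL^r_x\subset L^r_xL^2_y,
\qquad\text{and by duality}\qquad L^{r'}_xL^2_y\subset H^{-1}.
\end{equation}

The first inequality, with its proof, comes from \cite{TV1}.

\begin{prop}\label{stri}
Let $(q,r)$ be admissible, let $I$ be an interval containing $t_0$, and let
\[
v(t)=e^{-i(t-t_0)\Delta}g+i\int_{t_0}^te^{-i(t-\tau)\Delta}G(\tau)\,d\tau .
\]
Then, with $C$ independent of $I$,
\begin{align}
\label{S0}
\|v\|_{L^\infty_IL^2}+\|v\|_{L^q_IL^r_xL^2_y}
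&\leq C\big(\|g\|_{L^2}+\|G\|_{L^{q'}_IL^{r'}_xL^2_y}\big),\\
\label{S1}
\|v\|_{L^\infty_IH^1}+\|v\|_{L^q_IW_r}
&\leq C\big(\|g\|_{H^1}+\|G\|_{L^{q'}_IW_{r'}}\big).
\end{align}
If the right side of \eqref{S1} is finite, then $v\in\CC(I;H^1)$.
\end{prop}

\begin{proof}
For functions of $(t,x)$ alone, \eqref{S0} and continuity in $L^2_x$ form the
classical Strichartz theorem \cite[Theorem 2.3.3]{Caz}. Apply it to
$e^{-in^2(t-t_0)}v_n(t,x)$, where $v_n$ is the $n$-th Fourier coefficient of
$v$ in $y$, and take the $\ell^2_n$ norm. As $q',r'<2<q,r$, Minkowski's
inequality allows us to move this norm inside on both sides. Plancherel's
identity then gives \eqref{S0}. Moreover
$\sum_n\|v_n\|_{L^\infty_IL^2_x}^2<\infty$, so $v\in\CC(I;L^2)$. The remaining
assertions follow because $\nabla$ commutes with $e^{-it\Delta}$.
\end{proof}

For the second one we recall that
\begin{align}
\label{sob}
\|v\|_{L^p}&\leq C\|v\|_{H^1},\qquad 2\leq p<2+\tfrac4{d-1},\\
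\label{GN}
\|h\|_{L^{2+4/d}_z}^{2+4/d}&\leq C\|h\|_{L^2_z}^{4/d}\|h\|_{H^1_z}^2 .
\end{align}
These are the Sobolev inequality in $\R^{d+1}$ and the Gagliardo--Nirenberg
inequality in $\R^d$, applied to the periodic extension times a fixed cut-off
in $y$.

\begin{lem}\label{trace}
If $2<a<2d/(d-1)$, there is $\eta\in(0,1)$ such that for all $v\in H^1$
\[
\|v\|_{L^a_xL^\infty_y}\leq C\mu(v)^\eta\|v\|_{H^1}^{1-\eta}\leq C\|v\|_{H^1}.
\]
\end{lem}

\begin{proof}
The fundamental theorem of calculus in $y$ gives, for almost every $x$,
\[
\sup_y|v|^a\leq C\int_\T|v|^{a-1}\big(|v|+|\partial_yv|\big)\,dy .
\]
Integrating in $x$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{tr1}
\|v\|_{L^a_xL^\infty_y}^a\leq C\|v\|_{L^p}^{a-1}\|v\|_{H^1},
\qquad p=2(a-1)\in\big(2,2+\tfrac4{d-1}\big).
\end{equation}
Next we apply \eqref{GN} to $v(s,\cdot)$ and integrate in $s$:
\begin{equation}\label{tr2}
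\|v\|_{L^{2+4/d}}^{2+4/d}\leq C\mu(v)^{4/d}\|v\|_{H^1}^2 .
\end{equation}
Since $p$ is interior to the range in \eqref{sob}, we can interpolate $L^p$
between $L^{2+4/d}$, with a positive weight, and a space covered by
\eqref{sob}. Thus \eqref{tr1} and \eqref{tr2} give the first inequality. The
second follows from
$\mu(v)^2\leq2\|v\|_{L^2}\|\partial_sv\|_{L^2}\leq\|v\|_{H^1}^2$.
\end{proof}

\section{Fixing the exponents and estimating the nonlinearity}

One admissible pair will serve for both theorems.

\begin{lem}\label{expo}
Let $0<\alpha<4/(d-1)$ and $J=(2,2d/(d-1))$. There are an admissible pair
$(q,r)$ and $a\in J$ such that
\begin{equation}\label{ea}
\frac1{r'}=\frac1r+\frac\alpha a .
\end{equation}
If $\alpha>4/d$, we can also require that $q<\alpha+2$ and that, for some
$b\in J$,
\begin{equation}\label{eb}
\frac\alpha a=\frac{q-2}r+\frac{\alpha+2-q}b .
\end{equation}
\end{lem}

\begin{proof}
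For an admissible pair, $1-2/r=4/(dq)$. Hence \eqref{ea} and \eqref{eb} are
solved by
\[
a=\frac{\alpha dq}4,\qquad b=2\,\frac{\alpha+2-q}{4/d+2-q}.
\]
Suppose that $\alpha>4/d$. If $d\geq2$, take $q>2$ close to $2$: both $a$ and
$b$ tend to $\alpha d/2\in J$ as $q\to2$. If $d=1$, take $(q,r)=(5,10)$, for
which $a=5\alpha/4>2$ and $b=2(\alpha-3)>2$.

If $\alpha\leq4/d$, pick any $a\in J$, with $a>4$ when $d=1$, and let
$q=4a/(\alpha d)\geq a$.
\end{proof}

These exponents remain fixed in the rest of the paper.

\begin{prop}\label{nonlin}
Let $\|v\|_{H^1},\|\tilde v\|_{H^1}\leq R$. Then
\begin{align}
\label{N0}
\|F(v)-F(\tilde v)\|_{L^{r'}_xL^2_y}&\leq CR^\alpha\|v-\tilde v\|_{L^r_xL^2_y},\\
\label{N1}
\|F(v)\|_{W_{r'}}&\leq CR^\alpha\|v\|_{W_r}\qquad\text{if }v\in W_r.
\end{align}
If $\alpha>4/d$, there are $\kappa,\theta>0$, independent of $v$ and $R$, such
that for $v\in W_r$
\begin{equation}\label{N2}
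\|F(v)\|_{W_{r'}}\leq CR^{\alpha-\kappa-\theta}\mu(v)^\kappa\|v\|_{W_r}^{1+\theta},
\qquad \frac\kappa6+\frac{1+\theta}q=\frac1{q'}.
\end{equation}
\end{prop}

\begin{proof}
Let $w(x)=\|v(x,\cdot)\|_{L^\infty_y}$. We have
$|F(v)|+|\nabla F(v)|\leq Cw^\alpha(|v|+|\nabla v|)$, so \eqref{ea} and
H\"older's inequality give
\begin{equation}\label{holder}
\|F(v)\|_{W_{r'}}\leq C\|w\|_{L^a_x}^\alpha\|v\|_{W_r}.
\end{equation}
By Lemma \ref{trace},
\begin{equation}\label{w1}
\|w\|_{L^a_x}^\alpha\leq CR^\alpha ,
\end{equation}
which proves \eqref{N1}. We get \eqref{N0} in the same way from
$|F(v)-F(\tilde v)|\leq C(|v|^\alpha+|\tilde v|^\alpha)|v-\tilde v|$.

Now let $\alpha>4/d$. Since $H^1(\T)\subset L^\infty(\T)$, we have
$\|w\|_{L^r_x}\leq C\|v\|_{W_r}$. Using \eqref{eb}, and Lemma \ref{trace} with
the exponent $b$, we find $\sigma>0$ such that
\begin{equation}\label{w2}
\|w\|_{L^a_x}^\alpha\leq\|w\|_{L^b_x}^{\alpha+2-q}\|w\|_{L^r_x}^{q-2}
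\leq CR^{\alpha+2-q-\sigma}\mu(v)^\sigma\|v\|_{W_r}^{q-2}.
\end{equation}
Define $\lambda\in(0,1)$ by
\[
\lambda\Big(\frac\sigma6+\frac{q-2}q\Big)=\frac{q-2}q .
\]
Raise \eqref{w2} to the power $\lambda$ and \eqref{w1} to the power
$1-\lambda$, and insert the product in \eqref{holder}. This is \eqref{N2}, with
$\kappa=\lambda\sigma$ and $\theta=\lambda(q-2)$.
\end{proof}

\section{Proof of Theorem \ref{cauchy}}

By \eqref{sob}, $F$ is continuous from $H^1$ to
$L^{(\alpha+2)'}\subset H^{-1}$. Hence a solution $u\in\CC(I;H^1)$ belongs to
$\CC^1(I;H^{-1})$, and \eqref{NLS} is equivalent to
\[
u=\Phi u,\qquad
\Phi u(t)=e^{-it\Delta}f+i\int_0^te^{-i(t-\tau)\Delta}F(u(\tau))\,d\tau .
\]
We follow Kato's scheme \cite{K}. A bound like \eqref{N0} is used in
\cite{TV2} for uniqueness; together with \eqref{N1} it also yields existence.

\medskip
\noindent\emph{Step One: local existence.}
Let $I=[-T,T]$, and let $B$ be the set of $u$ with
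$\|u\|_{L^\infty_IH^1}+\|u\|_{L^q_IW_r}\leq R$. By weak lower semicontinuity of
these norms, $B$ is complete for the distance of $L^q_IL^r_xL^2_y$. For
$u,v\in B$, Proposition \ref{stri}, \eqref{N0}, \eqref{N1} and H\"older's
inequality in time give
\begin{align}
\nonumber
\|\Phi u\|_{L^\infty_IH^1}+\|\Phi u\|_{L^q_IW_r}
&\leq C_0\|f\|_{H^1}+C_0T^{1-2/q}R^{\alpha+1},\\
\label{contr}
\|\Phi u-\Phi v\|_{L^q_IL^r_xL^2_y}
&\leq C_0T^{1-2/q}R^\alpha\|u-v\|_{L^q_IL^r_xL^2_y}.
\end{align}
If $R=2C_0\|f\|_{H^1}$ and $C_0T^{1-2/q}R^\alpha\leq1/2$, then $\Phi$ is a
contraction of $B$. Its fixed point is a solution in
$\CC(I;H^1)\cap L^q_IW_r$, and $T$ depends only on an upper bound for
$\|f\|_{H^1}$.

\medskip
\noindent\emph{Step Two: uniqueness in $\CC(I;H^1)$.}
Estimate \eqref{contr} requires only that $u$ and $v$ be bounded by $R$ in
$L^\infty_IH^1$, and its right side is then finite by \eqref{embed}. So two
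solutions which agree at some time agree near that time, and by connectedness
on their common interval. In view of Step One, every solution therefore
satisfies, on compact intervals $I$,
\begin{equation}\label{local}
u\in L^q_IW_r,\qquad F(u)\in L^{q'}_IW_{r'},\qquad
|u|^\alpha(|u|^2+|\nabla u|^2)\in L^1_IL^1 .
\end{equation}
The last property follows from \eqref{ea}, \eqref{w1} and $q>2$.

\medskip
\noindent\emph{Step Three: conservation laws.}
Write $\langle g,h\rangle=\re\int g\bar h\,dxdy$, extended to the pairing of
$H^1$ and $H^{-1}$. The mass is constant, because
$\langle\partial_tu,u\rangle=0$. For the energy we use \eqref{local}, in the
spirit of \cite{O}. Let $I=[t_1,t_2]$, $u_\eps=e^{\eps\Delta}u$ and
$G_\eps=e^{\eps\Delta}F(u)$. Then $u_\eps\in\CC^1(I;H^k)$ for every $k$,
$\partial_tu_\eps=-i\Delta u_\eps+iG_\eps$, and as $\eps\to0^+$
\begin{equation}\label{conv}
u_\eps\to u\ \text{ in }\ \CC(I;H^1)\cap\CC^1(I;H^{-1})\cap L^q_IW_r,
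\qquad G_\eps\to F(u)\ \text{ in }\ L^{q'}_IW_{r'} .
\end{equation}
Integrating $\frac d{dt}\frac12\|\nabla u_\eps\|_{L^2}^2
=\langle i\nabla G_\eps,\nabla u_\eps\rangle$ and letting $\eps\to0$, we get
\begin{equation}\label{kin}
\Big[\frac12\|\nabla u\|_{L^2}^2\Big]_{t_1}^{t_2}
=\int_I\langle i\nabla F(u),\nabla u\rangle\,dt .
\end{equation}

The Lipschitz map $F_N(\zeta)=\min\{|\zeta|,N\}^\alpha\zeta$ is the gradient of
$P_N(\zeta)=\int_0^{|\zeta|}F_N(\tau)\,d\tau$, so that
$\frac d{dt}\int P_N(u_\eps)\,dxdy=\langle F_N(u_\eps),\partial_tu_\eps\rangle$.
The functions $F_N(u_\eps(t))$ are uniformly bounded in $H^1$ and tend to
$F_N(u(t))$ in $L^2$, hence weakly in $H^1$. By \eqref{conv}, and since
$\langle F_N(u),iF(u)\rangle=0$,
\[
\Big[\int P_N(u)\,dxdy\Big]_{t_1}^{t_2}
=\int_I\langle F_N(u),\partial_tu\rangle\,dt
=-\int_I\langle i\nabla F_N(u),\nabla u\rangle\,dt .
\]
Almost everywhere we have $|\nabla F_N(u)|\leq C|u|^\alpha|\nabla u|$, and
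$\nabla F_N(u)=\nabla F(u)$ where $|u|<N$. We let $N\to\infty$, using monotone
convergence on the left and \eqref{local} on the right, and add \eqref{kin}.
This shows that
$\frac12\|\nabla u\|_{L^2}^2+\frac1{\alpha+2}\|u\|_{L^{\alpha+2}}^{\alpha+2}$
is constant. Hence $\|u(t)\|_{H^1}\leq A$ as long as $u$ exists, and Step One
can be iterated with a fixed time step.\qed

\section{A Morawetz identity in one variable and proof of
Proposition \ref{morawetz}}

Consider the following elements of $\CC(\R_t;L^1_s)$:
\[
\rho=\int|u|^2dz,\qquad j=2\im\int u\,\partial_s\bar u\,dz,\qquad
K=\int\Big(4|\partial_su|^2+\frac{2\alpha}{\alpha+2}|u|^{\alpha+2}\Big)dz .
\]
By the Cauchy--Schwarz inequality and \eqref{defA},
\begin{equation}\label{CS}
|j|\leq\sqrt{\rho K},\qquad \|\rho(t)\|_{L^1_s}\leq A^2,\qquad
\|j(t)\|_{L^1_s}\leq A^2 .
\end{equation}

\begin{lem}
In the sense of distributions on $\R_t\times\R_s$,
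\begin{equation}\label{laws}
\partial_t\rho+\partial_sj=0,\qquad
\partial_tj+\partial_s(K-\partial_s^2\rho)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $v=u_\eps$ and $G=G_\eps$ be as in \eqref{conv}, and let $\rho_v$, $j_v$ be
the densities of $v$. We differentiate them using $v_t=-i\Delta v+iG$. The
terms containing $\Delta_z$ disappear after integration by parts in $z$, which
leaves
\begin{align*}
\partial_t\rho_v&=-\partial_sj_v+2\im\int v\bar G\,dz,\\
\partial_tj_v&=2\re\int(v\bar v_{sss}-v_{ss}\bar v_s)\,dz
+2\re\int(G\bar v_s-v\bar G_s)\,dz\\
&=\partial_s\Big(\partial_s^2\rho_v-4\int|v_s|^2dz\Big)
+2\re\int(G\bar v_s-v\bar G_s)\,dz .
\end{align*}
By \eqref{conv} and H\"older's inequality, $\rho_v$, $j_v$, $\int|v_s|^2dz$
and the integrals containing $G$ converge in $L^1(I\times\R)$, for compact $I$,
to the same expressions in $u$ and $F(u)$. It remains to observe that
$\im\big(u\overline{F(u)}\big)=0$ and that
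\[
2\re\big(F(u)\partial_s\bar u-u\,\partial_s\overline{F(u)}\big)
=-\frac{2\alpha}{\alpha+2}\,\partial_s|u|^{\alpha+2},
\]
where both sides are integrable on $I\times\R^d\times\T$ by \eqref{local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{morawetz}]
Let $\rho_\delta,j_\delta,K_\delta$ be the convolutions of $\rho,j,K$ in $s$
with a nonnegative approximate identity in $C_0^\infty(\R)$. They still satisfy
\eqref{laws} and, by the Cauchy--Schwarz inequality, \eqref{CS}. All their
derivatives in $s$ belong to $\CC(\R_t;L^1_s)$, which justifies the following
computation. Put
\[
M(t)=\iint_{s'<s}\rho_\delta(t,s')\,j_\delta(t,s)\,ds'ds,
\qquad\text{so that}\quad |M(t)|\leq A^4 .
\]
By \eqref{laws}, integration by parts and \eqref{CS},
\[
M'(t)=\int\big(-j_\delta^2+\rho_\delta(K_\delta-\partial_s^2\rho_\delta)\big)ds
=\int\big(\rho_\delta K_\delta-j_\delta^2+(\partial_s\rho_\delta)^2\big)ds
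\geq\|\partial_s\rho_\delta\|_{L^2_s}^2 .
\]
On the other hand,
\[
\|\rho_\delta\|_{L^\infty_s}^{3/2}
\leq\frac12\int|\partial_s(\rho_\delta^{3/2})|\,ds
=\frac34\int\rho_\delta^{1/2}|\partial_s\rho_\delta|\,ds
\leq A\|\partial_s\rho_\delta\|_{L^2_s}.
\]
Thus $\|\rho_\delta(t)\|_{L^\infty_s}^3\leq A^2M'(t)$, and
$\int_\R\|\rho_\delta(t)\|_{L^\infty_s}^3dt\leq2A^6$. Since
\[
\mu(u(t))^2=\|\rho(t)\|_{L^\infty_s}
\leq\liminf_{\delta\to0}\|\rho_\delta(t)\|_{L^\infty_s},
\]
Fatou's lemma ends the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may suppose that $A>0$. Let $m(t)=\mu(u(t))/A$, so that
$\int_\R m^6dt\leq2$ by Proposition \ref{morawetz}. For a compact interval $I$,
let $S(I)=\|u\|_{L^q_IW_r}/A$, which is finite by \eqref{local}. Estimate
\eqref{N2} with $R=A$ and H\"older's inequality in time give
\begin{equation}\label{key}
\|F(u)\|_{L^{q'}_IW_{r'}}\leq CA^{\alpha+1}\|m\|_{L^6(I)}^\kappa S(I)^{1+\theta}.
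\end{equation}
Therefore, by \eqref{S1} and \eqref{defA},
\begin{equation}\label{boot}
S(I)\leq C_1+C_1A^\alpha\|m\|_{L^6(I)}^\kappa S(I)^{1+\theta}.
\end{equation}
Let $n$ be the least positive integer such that
$A^\alpha(2/n)^{\kappa/6}(2C_1)^{1+\theta}<1$. Divide $\R$ into $n$ intervals,
on each of which $\int m^6dt\leq2/n$. If $I$ lies in one of them, \eqref{boot}
excludes the value $S(I)=2C_1$. But $S(I)$ depends continuously on the
endpoints of $I$ and vanishes when they coincide, so $S(I)<2C_1$. Summing over
the $n$ intervals, we obtain
\begin{equation}\label{poly}
\|u\|_{L^q_\R W_r}\leq2C_1An^{1/q}\leq CA(1+A)^{6\alpha/(\kappa q)} .
\end{equation}
Now \eqref{key} shows that $F(u)\in L^{q'}_\R W_{r'}$. By Duhamel's formula and
\eqref{S1},
\[
\|e^{it_2\Delta}u(t_2)-e^{it_1\Delta}u(t_1)\|_{H^1}
\leq C\|F(u)\|_{L^{q'}_{[t_1,t_2]}W_{r'}},
\]
and the right side tends to zero when $t_1<t_2$ both tend to $+\infty$ or both
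to $-\infty$. Hence $e^{it\Delta}u(t)$ has limits $f_\pm$ in $H^1$ as
$t\to\pm\infty$. Since $e^{-it\Delta}$ is unitary on $H^1$, the theorem
follows.\qed

\end{document}
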